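\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Line}{\overline}

\title{Graphs with no induced house nor hole have the
  de~Bruijn--Erd\H{o}s property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Chen--Chv\'atal conjecture says that a metric space on $n$
  points has at least $n$ lines unless one line contains every point.
  Aboulker, Beaudou, Matamala and Zamora proved it for graphs with no
  induced house and no induced cycle of length at least~5. We give a
  short, self-contained proof of their theorem. When the diameter is
  at least~3, we join each vertex to one end of a diameter, and a
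  single cut vertex argument tells the resulting lines apart. Smaller
  diameters are handled by looking at twins. The proof applies to all
  weakly modular graphs.
\end{abstract}

\section{Introduction}

Unless they lie on a common line, $n$ points of the Euclidean plane
span at least $n$ lines. This classical fact is a special case of a
theorem of de Bruijn and Erd\H{o}s~\cite{dBE}.

The statement makes sense in any metric space $(V,d)$. The
\emph{interval} $I(u,v)$ consists of the points $w$ with
$d(u,w)+d(w,v)=d(u,v)$, which are said to be \emph{between} $u$ and
$v$. Three points, not necessarily distinct, are \emph{collinear} if
one lies between the other two. For $u\neq v$, the \emph{line}
$\Line{uv}$ generated by $u$ and $v$ consists of all points collinear
with them, and it is \emph{universal} if it is the whole of $V$. A
space on $n\geq 2$ points has the \emph{de Bruijn--Erd\H{o}s property}
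if
\begin{equation}
  \tag{DBE}
  \text{some line is universal, or there are at least $n$ distinct lines.}
\end{equation}

Chen and Chv\'atal~\cite{CC} asked whether every finite metric space
has this property. Much of the work on their question concerns
connected graphs with the shortest path distance; see the
survey~\cite{survey}. The answer is positive for chordal
graphs~\cite{chordal}, distance-hereditary graphs~\cite{AK}, locally
connected graphs~\cite{MPZ}, and graphs of diameter two~\cite{Ch12} or
three~\cite{MV}.

A \emph{hole} is a cycle of length at least~5, and the \emph{house} is
a 5-cycle with exactly one chord. A graph is \emph{\{house,
hole\}-free} if it contains neither as an induced subgraph. Aboulker,
Beaudou, Matamala and Zamora~\cite{ABMZ} settled a problem
of~\cite{survey} by proving the following.

\begin{theorem}
  \label{thm:main}
  Every connected \{house, hole\}-free graph on at least two vertices
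  has the de Bruijn--Erd\H{o}s property.
\end{theorem}

Their proof starts from the classification in~\cite{ACHKS} of pairs
generating the same line. It analyses two families of lines, removes
$C_4$-modules by induction, and ends with a discharging argument. The
proof given here needs none of these steps and relies on no outside
result. It uses the forbidden subgraphs only once, to check that the
graph is weakly modular (see Section~\ref{sec:wm}). So it also gives
the following statement, which we have not found in the literature.

\begin{theorem}
  \label{thm:wm}
  Every connected weakly modular graph on at least two vertices has
  the de Bruijn--Erd\H{o}s property.
\end{theorem}

\paragraph{The proof in brief}
Suppose that no line is universal, and let $s$ and $t$ be at maximum
distance $D$. If $D\geq 3$, we join to $s$ the vertices at distance
more than $D/2$ from $s$, and we join all other vertices to $t$. Apart
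from $\Line{st}$, which occurs twice, these lines are distinct. The
main reason is that a repetition creates a cut vertex and a universal
line (Section~\ref{sec:cut}). A triangle in the middle of the graph
supplies the last line (Section~\ref{sec:large}). If $D\leq 2$, lines
have explicit formulas and we count them directly
(Section~\ref{sec:small}).

Several ideas come from earlier work. The passage from equal lines to
a cut vertex and then to a universal line is how Beaudou et
al.~\cite{chordal} treat chordal graphs, and
Proposition~\ref{prop:cut} extends their argument. They also obtain
their last line from a triangle. Lines through both ends of a
diameter, the threshold $D/2$, and a separate count with twins in
diameter two all appear in the work of Matamala, Pe\~na and
Zamora~\cite{MPZ} on locally connected graphs. What we add is
Proposition~\ref{prop:cut} in its general form. It lets us fix the
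family of lines in advance, with no need to classify and repair
repetitions.

\section{Preliminaries and notation}

Graphs are finite, simple and connected, with at least two vertices.
We write $V$ for the vertex set, $D$ for the diameter and $N(v)$ for
the set of neighbours of~$v$.

\subsection{On collinear vertices}

Two facts follow at once from the definitions. If $uv$ is an edge,
then $w\notin\Line{uv}$ exactly when $d(w,u)=d(w,v)$. If $d(s,t)=D$,
then $\Line{st}=I(s,t)$. We need one more.

\begin{observation}
  \label{obs}
  Let $r,a,b$ be collinear, with $d(r,a)\leq d(r,b)$.
  \begin{enumerate}
  \item[(i)] If $d(r,a)+d(r,b)>D$, then $a\in I(r,b)$.
  \item[(ii)] If a vertex $x\neq r$ lies in $I(r,a)\cap I(r,b)$, then
    $a\in I(x,b)$.
  \end{enumerate}
\end{observation}

\begin{proof}
  In both cases $d(a,b)<d(a,r)+d(r,b)$, so collinearity gives
  $d(a,b)=d(r,b)-d(r,a)$. In case (ii), this difference equals
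  $d(x,b)-d(x,a)$.
\end{proof}

\subsection{On \{house, hole\}-free graphs}
\label{sec:wm}

Once a vertex is chosen as the \emph{root}, the \emph{level} of a
vertex is its distance to the root. If $uv$ is an edge and the level
of $v$ exceeds that of $u$, then $u$ is a \emph{parent} of $v$ and $v$
is a \emph{child} of $u$. A graph is \emph{weakly
modular}~\cite{Chepoi,CCHO} if, for every choice of root,
\begin{equation}
  \label{eq:wm}
  \tag{WM}
  \begin{gathered}
    \text{any two distinct vertices on the same level that are adjacent}\\
    \text{or have a common child also have a common parent.}
  \end{gathered}
\end{equation}
The next lemma is known in metric graph theory, and its half about
adjacent vertices is also in~\cite{ABMZ}. We include a proof.

\begin{lemma}
  \label{lem:wm}
  Every \{house, hole\}-free graph is weakly modular.
\end{lemma}

\begin{proof}
  Fix a root, and suppose that $u$ and $v$ violate~\eqref{eq:wm} on a
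  level $k$ that is as small as possible. Going through the root, we
  see that some path from $u$ to $v$ has at least one inner vertex and
  has all its inner vertices on levels less than $k$. Let $Q$ be a
  shortest such path. It has no chord except possibly $uv$. It has at
  least two inner vertices, since $u$ and $v$ have no common parent.

  If $u$ and $v$ are not adjacent, then a common child closes $Q$ into
  an induced hole. So $uv$ is an edge, and it closes $Q$ into an
  induced cycle, which must have length~4. Write $Q=uu'v'v$. The
  vertices $u'$ and $v'$ are adjacent and lie on level $k-1$, so they
  have a common parent $p$ by the choice of $k$. Then
  $\{u,v,u',v',p\}$ induces a house, a contradiction.
\end{proof}

\section{Structure of equal lines: cut vertices}
\label{sec:cut}

The following proposition is our only structural result about lines.
We shall use it both with $z=s$ and with $z\neq s$.

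\begin{proposition}
  \label{prop:cut}
  In a weakly modular graph, let $s,z,x,y$ appear in this order on a
  shortest path, where $z\neq x$, $x\neq y$ and $d(s,x)\geq 2$
  (possibly $z=s$). If $\Line{sx}=\Line{zy}$, then $\Line{xy}$ is
  universal.
\end{proposition}

\begin{proof}
  Take $s$ as the root and let
  \[
    A=\{w\neq x : x\in I(s,w)\}.
  \]
  This set contains $y$ and every child of a vertex of $A\cup\{x\}$.
  We show that $A$ lies in $\Line{xy}$ and that $x$ separates $A$ from
  the rest of the graph.

  \medskip\noindent\textbf{Step 1: $A\subseteq\Line{xy}$, and every
    child of $x$ is in $I(x,y)$.}
  Let $w\in A$. Then $w\in\Line{sx}=\Line{zy}$, and $x$ lies in
  $I(z,w)\cap I(z,y)$. By Observation~\ref{obs}(ii) with $r=z$, we
  have $w\in I(x,y)$ if $d(x,w)\leq d(x,y)$, and $y\in I(x,w)$
  otherwise. Both assertions follow.

  \medskip\noindent\textbf{Step 2: a child of $x$ has no other parent.}
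  Suppose that a child $u$ of $x$ has a parent $x'\neq x$.
  By~\eqref{eq:wm}, $x$ and $x'$ have a common parent $p$. Then
  $p\in\Line{sx}=\Line{zy}$. Moreover, $x$ lies in
  $I(y,p)\cap I(y,z)$ and $d(y,p)=d(y,x)+1\leq d(y,z)$. So
  Observation~\ref{obs}(ii) with $r=y$ gives $p\in I(x,z)$. Together
  with Step~1, this shows that some shortest path from $z$ to $y$
  passes consecutively through $p,x,u$. Replacing $x$ by $x'$ on this
  path, we get $x'\in\Line{zy}=\Line{sx}$. But $s,x,x'$ are not
  collinear, because $d(s,x)=d(s,x')\geq 2$ and $d(x,x')\in\{1,2\}$.

  \medskip\noindent\textbf{Step 3: every neighbour of a vertex
    $w\in A$ is in $A\cup\{x\}$.}
  We first treat the parents of $w$, by induction on the level of $w$.
  If $w$ is a child of $x$, Step~2 applies. Otherwise $w$ has a parent
  $v\in A$, on a shortest path from $x$ to $w$. By~\eqref{eq:wm}, any
  other parent $v'$ of $w$ has a common parent with $v$. This common
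  parent is in $A\cup\{x\}$ by induction, so $v'\in A$.

  A neighbour of $w$ on the same level has a common parent with $w$
  by~\eqref{eq:wm}, and is therefore in $A$. The children of $w$ are
  in $A$ as well.

  \medskip
  By Step~3, every path from a vertex $w\notin A$ to $y$ contains $x$,
  so $w\in\Line{xy}$. With Step~1, this gives $\Line{xy}=V$.
\end{proof}

\section{Proof of main theorem}

By Lemma~\ref{lem:wm}, it suffices to prove Theorem~\ref{thm:wm}. Let
$G$ be a weakly modular graph on $n$ vertices with no universal line.
We must find $n$ distinct lines.

First, \emph{every edge $uv$ is in a triangle}. Indeed, if we take a
root outside $\Line{uv}$, then $u$ and $v$ are on the same level, so
they have a common parent.

\subsection{Diameter at least three}
\label{sec:large}

Assume that $D\geq 3$. Choose $s$ and $t$ with $d(s,t)=D$, and split
$V$ into
\[
  S=\{x : d(s,x)>D/2\}
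  \qquad\text{and}\qquad
  T=\{z : d(s,z)\leq D/2\}.
\]
Every $z\in T$ satisfies $d(t,z)\geq D/2$. Since $D/2>1$, any distance
that is at least $D/2$ is at least~2, as Proposition~\ref{prop:cut}
requires. We claim that the $n-1$ lines
\begin{equation}
  \label{eq:list}
  \Line{sx}\quad(x\in S\setminus\{t\})
  \qquad\text{and}\qquad
  \Line{tz}\quad(z\in T)
\end{equation}
are distinct.

\paragraph{Two lines from $s$}
Suppose that $\Line{sx}=\Line{sy}$ for distinct $x,y\in S$, say with
$d(s,x)\leq d(s,y)$. Observation~\ref{obs}(i) gives $x\in I(s,y)$.
Then Proposition~\ref{prop:cut}, applied to $s,s,x,y$, yields a
universal line, a contradiction.

\paragraph{Two lines from $t$}
We prove slightly more than we need here:
\begin{equation}
  \label{eq:t}
  \text{if $z\in T$, $z'\neq z$ and $d(t,z')\geq D/2$, then
    $\Line{tz}\neq\Line{tz'}$.}
\end{equation}
Suppose that the two lines are equal. By Proposition~\ref{prop:cut},
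as in the previous paragraph, neither of $z,z'$ lies between $t$ and
the other. So $t\in I(z,z')$, which forces $d(t,z)=d(t,z')=D/2$ and
$d(z,z')=D$. As $z\in T$, it follows that $z$ is the midpoint of a
shortest path from $t$ to $s$. The next vertex $w$ on this path
satisfies $d(t,w)=D/2+1$ and $w\in\Line{tz}=\Line{tz'}$.
Observation~\ref{obs}(i) gives $z'\in I(t,w)$, so $z'$ is adjacent to
$w$. Hence $d(z,z')\leq 2<D$, a contradiction.

\paragraph{One line from each end}
Suppose that $\Line{sx}=\Line{tz}$ with $x\in S\setminus\{t\}$ and
$z\in T$. Then $s,t,z$ are collinear, so $z$ lies on a shortest path
from $s$ to $t$. Let $x'$ be the vertex of this path with
$d(s,x')=d(s,x)$. It comes strictly after $z$, so
$x'\in\Line{tz}=\Line{sx}$, and Observation~\ref{obs}(i) gives $x'=x$.
Now Proposition~\ref{prop:cut}, applied to $s,z,x,t$, yields a
universal line, a contradiction.

\paragraph{The last line}
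Let $m=\lfloor D/2\rfloor$. On a shortest path from $s$ to $t$, take
the edge $uv$ with $d(s,u)=m$ and $d(s,v)=m+1$. Let $q$ be a common
neighbour of $u$ and $v$. Then
\[
  d(s,q)\in\{m,\,m+1\}
  \qquad\text{and}\qquad
  d(t,q)\in\{D-m-1,\,D-m\}.
\]
If $q\in I(s,t)$, then $q$ has the same distances to $s$ and $t$ as
one of $u,v$. The edge from $q$ to that vertex generates a line
containing neither $s$ nor $t$. This line is not in~\eqref{eq:list}.

Otherwise $d(s,q)=m+1$ and $d(t,q)=D-m\geq D/2$. Since
$q\notin I(s,t)=\Line{st}$, the line $\Line{tq}$ misses $s$, so it
differs from every $\Line{sx}$. Since $q\notin T$, it also differs
from every $\Line{tz}$ with $z\in T$, by~\eqref{eq:t}. In both cases
$G$ has at least $n$ lines.

\subsection{Diameter at most two}
\label{sec:small}

This case is covered by a theorem of Chv\'atal~\cite{Ch12}, but the
triangles allow a short direct proof. When $D\leq 2$, the definition
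of a line reads
\begin{equation}
  \label{eq:two}
  \Line{uv}=
  \begin{cases}
    N(u)\mathbin{\triangle}N(v) & \text{if $uv$ is an edge,}\\
    \{u,v\}\cup\bigl(N(u)\cap N(v)\bigr) & \text{otherwise,}
  \end{cases}
\end{equation}
where $\triangle$ denotes symmetric difference. Call two distinct
vertices \emph{twins} if they have the same neighbours; twins are
never adjacent. Fix a triangle $sab$. Choose a set $R$ containing
$s,a,b$ such that each vertex of $G$ has the same neighbours as
exactly one vertex of $R$.

\paragraph{Pairs in $R$ generate at least $|R|$ lines}
Let $x,y\in R\setminus\{s\}$ and suppose that $\Line{sx}=\Line{sy}$.
We use~\eqref{eq:two} to show that $x=y$. If both are adjacent to $s$,
then $N(x)=N(y)$, so $x=y$. If neither is, then $y\in\Line{sx}$ forces
$x=y$. It remains to exclude the case where, say, $x$ is adjacent to
$s$ and $y$ is not. Then $x\in\Line{sy}$ shows that $xy$ is an edge.
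Let $q$ be a common neighbour of $x$ and $y$, and note that $q\neq s$.
We have $q\in\Line{sx}$ exactly when $q\notin N(s)$, and
$q\in\Line{sy}$ exactly when $q\in N(s)$, a contradiction.

So the $|R|-1$ lines $\Line{sx}$ with $x\in R\setminus\{s\}$ are
distinct. The line $\Line{ab}$ misses $s$ and is one more.

\paragraph{Each vertex outside $R$ gives a new line}
Let $x\notin R$ and let $x'$ be its twin in $R$. Choose
$w\notin\Line{xx'}$; by~\eqref{eq:two}, $w$ is not adjacent to $x$.
Let $r$ be the vertex of $R$ with $N(r)=N(w)$, and put
$\ell_x=\Line{xr}$. As $r$ is not adjacent to $x$, this line misses a
twin of $x$: it misses $x'$ if $r\neq x'$, and it misses $w$ if
$r=x'$.

On the other hand, if $x\in\Line{uv}$ and $x\notin\{u,v\}$,
then~\eqref{eq:two} shows that $\Line{uv}$ contains every twin of $x$.
So every pair generating $\ell_x$ includes $x$. Therefore $\ell_x$ is
not generated by a pair in $R$, and it differs from $\ell_y$ for every
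other $y\notin R$.

\medskip
Altogether we have $|R|+(n-|R|)=n$ distinct lines. This proves
Theorem~\ref{thm:wm}, and with it Theorem~\ref{thm:main}. \qed

\section*{Discussion}

Theorem~\ref{thm:wm} is strictly more general than
Theorem~\ref{thm:main}. Weakly modular graphs include all bridged
graphs and all Helly graphs~\cite{CCHO}. They can also contain any
graph as an induced subgraph, since a graph with a vertex adjacent to
all others satisfies~\eqref{eq:wm}.

To run their induction, the authors of~\cite{ABMZ} prove an auxiliary
statement in which the universal line must be generated by two
vertices at distance at most~2. Our proof does not need that statement
and does not recover it, because $x$ and $y$ may be far apart in
Proposition~\ref{prop:cut}. It would be interesting to know whether it
holds in all weakly modular graphs.

\end{document}
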